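\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\ord}{ord}

\title[Seshadri constants and generalized Coxeter permutohedra]
{Seshadri constants, Gromov widths and lattice widths of generalized Coxeter permutohedra}
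\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14M25, 17B22, 52B20, 53D05}
\keywords{Seshadri constant, Gromov width, Lattice width, Root system, Generalized Coxeter permutohedron}

\begin{document}

\begin{abstract}
Ito proved that the Seshadri constant at a general point of the toric variety of a generalized permutohedron equals the lattice width of the polytope. We determine the root systems for which this remains true: it holds for all generalized Coxeter permutohedra of classical type, and it fails in each of the five exceptional types. In particular, we obtain the Gromov width of every K\"ahler class on the toric variety of Weyl chambers of a classical root system. We also prove the equality for weight polytopes of all types, and settle the same question for all lattices between the root and weight lattices, except the weight lattice of $D_4$.
\end{abstract}

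\maketitle

\section{Introduction}

Let $L$ be an ample $\R$-Cartier $\R$-divisor on a projective variety $X$. Its \emph{Seshadri constant} at $p\in X$ is
\[
\ep(X,L;p)=\inf_{C\ni p}\frac{(C\cdot L)}{\mult_p(C)},
\]
with $C$ running over the integral curves through $p$; see \cite[Chapter 5]{Laz}. When $X$ is smooth, this number is a lower bound for the \emph{Gromov width} $w_G(X,\omega_L)$ of a K\"ahler form $\omega_L$ in the class $c_1(L)$, that is, for the supremum of the capacities $\pi r^2$ of symplectically embedded balls \cite[Corollary 2.1.D]{MP}.

Let $M$ be a lattice of rank $n$ with dual lattice $N$. An $n$-dimensional polytope $P\subset M_\R$ is \emph{quasi-rational} if its normal fan is rational. It then defines an $\R$-polarized toric variety $(X_P,L_P)$, and we write $\ep(P)=\ep(X_P,L_P;1_P)$, where $1_P$ is the identity of the torus. For $v\in N_\R$ put
\[
h_P(v)=\max_{u\in P}\langle u,v\rangle,\qquad \ell_P(v)=h_P(v)+h_P(-v).
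\]
The \emph{lattice width} of $P$ is $\wid(P)=\min\{\ell_P(v)\mid v\in N\setminus\{0\}\}$, and one always has $\ep(P)\leq\wid(P)$. If $P$ is Delzant, meaning that $X_P$ is smooth, then by \cite{MP} and \cite[Corollary 3.8]{BC} the form $\omega_P=\omega_{L_P}$ satisfies
\begin{equation}\label{eq_sandwich}
\ep(P)\leq w_G(X_P,\omega_P)\leq\wid(P).
\end{equation}
For a polytope of smaller dimension, these invariants are taken in its affine span, with the induced lattice.

Choi and Hwang \cite{CH} computed the Gromov width for graph associahedra. Ito \cite[Theorem 1.1]{Ito26} then proved that $\ep(P)=\wid(P)$ for every generalized permutohedron, that is, for every polytope whose edges are parallel to roots of type $A$. We study the same problem for an arbitrary root system.

Let $\Phi$ be a reduced crystallographic root system with Weyl group $W$, root lattice $Q$ and weight lattice $\Lambda$. \emph{Unless another lattice is specified, we take $M=Q$.} The Weyl chambers in $N_\R$ form the fan of a smooth projective toric variety $X_\Phi$ (see \cite{BB}). The set $\calr$ of primitive generators of its rays is the union of the $W$-orbits of the fundamental coweights. Following Ardila, Castillo, Eur and Postnikov \cite{ACEP}, we call a polytope $P\subset M_\R$ a \emph{generalized $\Phi$-permutohedron} if each of its edges is parallel to a root. Such a polytope has the form
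\[
P=\{u\in M_\R\mid \langle u,v\rangle\leq f(v)\text{ for all }v\in\calr\},
\]
where $f=h_P|_{\calr}$ is called its \emph{$\Phi$-submodular function}. These polytopes correspond to the invariant nef $\R$-divisors on $X_\Phi$. They include weight polytopes, Coxeter matroid polytopes, signed graphic zonotopes and Coxeter associahedra.

Our main result is as follows.

\begin{thm}\label{thm_classical}
Suppose that every irreducible component of $\Phi$ is of type $A$, $B$, $C$ or $D$. Let $P$ be a generalized $\Phi$-permutohedron of positive dimension with $\Phi$-submodular function $f$. Then
\begin{equation}\label{eq_main}
\ep(P)=\wid(P)=\min\{f(v)+f(-v)\mid v\in\calr,\ f(v)+f(-v)>0\}.
\end{equation}
If $P$ is Delzant, this number is also $w_G(X_P,\omega_P)$.
\end{thm}

In type $A$ this is Ito's theorem. For $B_n$, $C_n$ and $D_n$ in their standard coordinates, put $e_I=\sum_{i\in I}e_i$ and $f(I,J)=h_P(e_I-e_J)$ for disjoint $I,J\subset\{1,\dots,n\}$, and let $I^o$ be the complement of $I$. Then \eqref{eq_main} is the least positive number among
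\[
\begin{array}{ll}
f(I,J)+f(J,I) & \text{in type }B_n,\\[1mm]
f(I,J)+f(J,I)\quad\text{and}\quad\tfrac12\bigl(f(I,I^o)+f(I^o,I)\bigr)\quad & \text{in types }C_n,\ D_n.
\end{array}
\]

Ito's proof finds segments of lattice length $\wid(P)$ inside $P$. That argument carries over to type $B$, but in types $C$ and $D$ there may be no such segment (Example \ref{ex_no_segment}). We find instead a rectangle whose two side lengths add up to $\wid(P)$. It comes from a slicing result: these polytopes have coordinate slices that lose no lattice width with respect to $\Z^n$ (Proposition \ref{prop_slice}).

No further irreducible root system can be added to Theorem \ref{thm_classical}.

\begin{thm}\label{thm_exceptional}
Let $\Phi$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, and let $k=3,4,3,4,6$, respectively. There is a full-dimensional generalized $\Phi$-permutohedron $P$ with
\[
\ep(P)=\frac{k}{k-1}<2=\wid(P).
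\]
The strict inequality $\ep(P)<\wid(P)$ also occurs with $X_P=X_\Phi$.
\end{thm}

Here $k$ is the largest coefficient of the highest root. For $G_2$ the polytope is the triangle of the cubic surface $xyz=w^3$, for which the result is known \cite{Ito14,Ito24}.

For $W$-invariant polarizations, the equality holds in the exceptional types too.

\begin{thm}\label{thm_weight}
Let $\Phi$ be any irreducible root system, let $\lambda\in M_\R$ be dominant and nonzero, and let $P=\Conv(W\lambda)$. Write $\lambda-w_0\lambda=\sum_i c_i\alpha_i$, where the $\alpha_i$ are the simple roots and $w_0\in W$ is the longest element. Then
\[
\ep(P)=\wid(P)=\min_i c_i .
\]
If $P$ is Delzant, for instance if $\lambda$ is regular, this number is also $w_G(X_P,\omega_P)$.
\end{thm}

Finally we let the lattice vary, so that $M$ is the character lattice of a maximal torus in an arbitrary simple algebraic group.

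\begin{thm}\label{thm_lattices}
Let $\Phi$ be irreducible and let $M$ be a lattice with $Q\subset M\subset\Lambda$. Assume that $(\Phi,M)\neq(D_4,\Lambda)$. Then $\ep(P)=\wid(P)$ holds for all full-dimensional generalized $\Phi$-permutohedra $P\subset M_\R$ if and only if $(\Phi,M)$ is isomorphic to one of the following:
\begin{enumerate}
\item $\Phi$ is of type $A_n$ and $[M:Q]\leq2$;
\item $\Phi$ is of type $B_n$, $C_n$ or $D_n$, and $M\subset\Z^n$ in the standard coordinates.
\end{enumerate}
\end{thm}

We have not been able to decide the case $(D_4,\Lambda)$. Two other open points are recorded in Remark \ref{rem_open}.

Section \ref{sec_pre} collects the estimates for degrees of curves that we need. Theorem \ref{thm_classical} is proved in Section \ref{sec_classical}, Theorems \ref{thm_exceptional} and \ref{thm_weight} in Section \ref{sec_exceptional}, and Theorem \ref{thm_lattices} in Section \ref{sec_lattices}. We work over $\C$. Coordinates for root systems and the numbering of simple roots are those of \cite{Bou}.

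\section{Preliminaries}\label{sec_pre}

Let $P\subset M_\R$ be a full-dimensional quasi-rational polytope. If $U\subsetneq M_\R$ is a rational subspace and $\pi\colon M_\R\to M_\R/U$ is the quotient map, we regard $\pi(P)$ as a polytope for the lattice $\pi(M)$. The dual of $\pi(M)$ is $N\cap U^\perp$, so
\begin{equation}\label{eq_width_proj}
\wid(\pi(P))\geq\wid(P).
\end{equation}
If $F$ is a fiber of $P\to\pi(P)$ with $\dim F=\dim U>0$, then
\begin{equation}\label{eq_Ito}
\min\{\ep(\pi(P)),\ep(F)\}\leq\ep(P)\leq\ep(\pi(P))
\end{equation}
by \cite[Theorem 3.6]{Ito14}; see \cite[Theorem 2.1]{Ito26} for quasi-rational polytopes. For a segment, both $\ep$ and $\wid$ are the lattice length. This gives the inequality $\ep(P)\leq\wid(P)$.

From now on, a \emph{curve} is a closed integral curve $C$ in the torus $T_M=\operatorname{Spec}\C[M]$ that passes through the identity. Its multiplicity there is denoted by $m_C$. For each point $p$ of the smooth projective model $\widetilde C$, define $v_p\in N$ by $\langle u,v_p\rangle=-\ord_p(\chi^u)$. Only finitely many $v_p$ are nonzero, and $\sum_pv_p=0$. For a polytope $K\subset M_\R$ we set
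\[
\deg_CK=\sum_{p\in\widetilde C}h_K(v_p),\qquad
U_C=\{u\in M_\R\mid\langle u,v_p\rangle=0\text{ for all }p\}.
\]
The function $\deg_C$ is translation invariant, monotone under inclusion, and linear under Minkowski combinations. An element $u\in M$ lies in $U_C$ if and only if $\chi^u$ is constant on $C$, in which case $\chi^u|_C=1$.

\begin{lem}\label{lem_curves}
Let $C$ be a curve.
\begin{enumerate}
\item The closure $\overline C\subset X_P$ satisfies $(\overline C\cdot L_P)=\deg_CP$. Hence $\ep(P)=\inf_C\deg_CP/m_C$.
\item If $u\in M\setminus U_C$, then $\deg_C[0,u]\geq m_C$. Hence, if $P$ contains a translate of $\sum_ic_i[0,u_i]$ with $c_i\geq0$ and $u_i\in M\setminus U_C$, then $\deg_CP\geq m_C\sum_ic_i$.
\item Let $U\subset U_C$ be a rational subspace with quotient map $\pi$. Then $C$ lies in the subtorus $T_{\pi(M)}$, and $\deg_CP=\deg_C\pi(P)\geq m_C\,\ep(\pi(P))$.
\item If $U_C$ is a hyperplane, then $\deg_CP\geq m_C\wid(P)$.
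\end{enumerate}
\end{lem}

\begin{proof}
(1) By linearity we may assume that $P$ is a lattice polytope. Then $L_P$ is generated by the characters $\chi^u$ of the vertices $u$ of $P$. Its pullback to $\widetilde C$ therefore has degree $\sum_p\max_u(-\ord_p\chi^u)$.

(2) The number $\deg_C[0,u]$ counts the poles of the nonconstant function $\chi^u$ on $\widetilde C$, and hence the zeros of $\chi^u-1$. At least $m_C$ of these zeros, counted with multiplicity, lie over the identity.

(3) The subtorus is defined by $\chi^u=1$ for $u\in M\cap U$, and $h_P=h_{\pi(P)}$ on $U^\perp$.

(4) Apply (3) with $U=U_C$, and use \eqref{eq_width_proj}.
\end{proof}

The estimate in (2) is the usual one obtained by intersecting $C$ with a divisor of high multiplicity, here a product of binomials. For a related use of zonotopes on toric surfaces, see \cite{HKW}.

A polytope $P$ is a generalized $\Phi$-permutohedron if and only if $h_P$ is linear on each Weyl chamber \cite[Section 2.3]{ACEP}. In that case $\ell_P$ is also linear on each chamber. Besides this, we will often use the subadditivity of $h_P$, and the fact that every edge of a linear image of $P$ is parallel to the image of an edge of $P$.

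\section{Proof of Theorem \ref{thm_classical}}\label{sec_classical}

Let $\calp_n$ be the class of polytopes in $\R^n$ whose edges are parallel to vectors of the form $e_i$ or $e_i\pm e_j$. These are the generalized $B_n$-permutohedra, also known as bisubmodular polytopes (see \cite{ACEP,Fuj}). The rays of the $B_n$ chambers are spanned by the vectors in
\[
\cals_n=\{0,\pm1\}^n\setminus\{0\}.
\]
Thus $P\in\calp_n$ is defined by the inequalities $\langle x,v\rangle\leq h_P(v)$ for $v\in\cals_n$.

The following proposition is the main step. It can be viewed as a quantitative analogue of Tutte's theorem that, for each element of a connected matroid, the deletion or the contraction is connected \cite{Tut}.

\begin{prop}\label{prop_slice}
Let $n\geq2$, $P\in\calp_n$ and $\rho>0$, and assume that $\ell_P\geq\rho$ on $\cals_n$. Then there is $c\in\R$ such that the slice $P_c=\{x\in\R^{n-1}\mid(x,c)\in P\}$ is a nonempty member of $\calp_{n-1}$ with $\ell_{P_c}\geq\rho$ on $\cals_{n-1}$.
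\end{prop}

\begin{proof}
Write $h=h_P$, $\ell=\ell_P$ and $e=e_n$, and regard $\cals_{n-1}$ as a subset of $\cals_n$.

\emph{Step 1: every nonempty slice lies in $\calp_{n-1}$.}
An edge of $P_c$ is either an edge of $P$, or the intersection of $\{x_n=c\}$ with a $2$-face not contained in this hyperplane. In the second case, let $\alpha,\beta$ be roots of $B_n$ spanning the direction of the face, with last coordinates $a,b\in\{0,\pm1\}$. The edge is parallel to $b\alpha-a\beta$, which is a multiple of a root of $B_{n-1}$.

\emph{Step 2: two inequalities.}
Every $z\in\R^n$ can be written as $\sum_jc_jv_j$, where the $v_j\in\cals_n$ lie in one chamber, $c_j\geq0$, and $\sum_jc_j=\max_i|z_i|$. Hence
\begin{equation}\label{eq_sup}
\ell(z)\geq\rho\max_i|z_i|.
\end{equation}
Next, if $v,v'\in\cals_{n-1}$ have disjoint supports, then
\begin{equation}\label{eq_disjoint}
h(v+e)+h(v'-e)\geq h(v)+h(v').
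\end{equation}
Indeed, $v$ and $v+v'+e$ lie in a common chamber, and so do $v'$ and $v+v'-e$. Therefore
\begin{align*}
h(v+e)+h(v+v')&\geq h(2v+v'+e)=h(v)+h(v+v'+e),\\
h(v'-e)+h(v+v')&\geq h(v+2v'-e)=h(v')+h(v+v'-e).
\end{align*}
Adding these and using $h(v+v'+e)+h(v+v'-e)\geq2h(v+v')$ gives \eqref{eq_disjoint}.

\emph{Step 3: the conditions on $c$.}
The slice is nonempty exactly when $-h(-e)\leq c\leq h(e)$. For $v\in\cals_{n-1}$, the image of $P$ under $x\mapsto(\langle x,v\rangle,x_n)$ lies in $\calp_2$, so it is defined by the inequalities with normals in $\cals_2$. Computing the length of its fiber over such a value $c$, we get
\[
\ell_{P_c}(v)=\min_{s,t\in\{0,\pm1\}}\bigl(h(v+se)+h(-v+te)-(s+t)c\bigr).
\]
The terms with $s+t=0$ equal $\ell(v+se)\geq\rho$. After replacing $v$ by $-v$ where necessary, the requirement that all other terms be at least $\rho$ becomes
\begin{align*}
c&\leq\frac{A-\rho}{p}, &&\text{where } A=h(v+e)+h(-v+(p-1)e),\\
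c&\geq-\frac{B-\rho}{q}, &&\text{where } B=h(v'-e)+h(-v'-(q-1)e),
\end{align*}
for all $v,v'\in\cals_{n-1}$ and $p,q\in\{1,2\}$.

A suitable $c$ exists if none of these finitely many lower bounds exceeds an upper bound. Subadditivity gives $A+p\,h(-e)\geq\ell(v)\geq\rho$ and $B+q\,h(e)\geq\ell(v')\geq\rho$, which settles the comparisons with $-h(-e)$ and $h(e)$. It remains to prove
\begin{equation}\label{eq_AB}
qA+pB\geq(p+q)\rho .
\end{equation}

\emph{Step 4: proof of \eqref{eq_AB}.}
Suppose first that $v_i\neq0$ and $v'_i\neq0$ for some $i$. The left side of \eqref{eq_AB} is the sum of the values of $h$ at
\[
q(v+e),\qquad q(-v+(p-1)e),\qquad p(v'-e),\qquad p(-v'-(q-1)e),
\]
and these four vectors add up to zero. Let $z$ be the sum of the first vector and one of the last two, chosen so that $|z_i|=p+q$. By subadditivity and \eqref{eq_sup},
\[
qA+pB\geq h(z)+h(-z)\geq(p+q)\rho.
\]

Suppose now that $v$ and $v'$ have disjoint supports. Put
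\[
\gamma=\min\{h(v+e)-h(v),\ h(-v+e)-h(-v)\}.
\]
Then $A\geq\ell(v)+p\gamma$. Applying \eqref{eq_disjoint} to $\pm v$ and $\pm v'$, we find $h(v'-e)\geq h(v')-\gamma$ and $h(-v'-e)\geq h(-v')-\gamma$. Thus $B\geq\ell(v')-q\gamma$, and
\[
qA+pB\geq q\,\ell(v)+p\,\ell(v')\geq(p+q)\rho.\qedhere
\]
\end{proof}

\begin{lem}\label{lem_rectangle}
Under the assumptions of Proposition \ref{prop_slice}, the polytope $P$ contains a translate of
\[
a[0,e_1+e_2]+b[0,e_1-e_2]
\]
for some $a,b\geq0$ with $a+b=\rho$.
\end{lem}

\begin{proof}
Applying Proposition \ref{prop_slice} repeatedly, we reduce to $n=2$. Translate $P$ so that $h=h_P$ satisfies $h(e_i)=h(-e_i)\geq\rho/2$ for $i=1,2$. By subadditivity, $h(\pm e_1\pm e_2)\geq|h(e_1)-h(e_2)|\geq0$ for all choices of signs. Put
\[
a_0=\min\{h(e_1+e_2),h(-e_1-e_2)\},\qquad b_0=\min\{h(e_1-e_2),h(-e_1+e_2)\}.
\]
Each vector $\pm(e_1+e_2)\pm(e_1-e_2)$ has the form $\pm2e_i$, so $a_0+b_0\geq\rho$. Choose $0\leq a\leq a_0$ and $0\leq b\leq b_0$ with $a+b=\rho$, and let $Z$ be the translate of the rectangle that is centered at the origin. Then
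\[
h_Z(\pm e_i)=\rho/2,\qquad h_Z(\pm(e_1+e_2))=a,\qquad h_Z(\pm(e_1-e_2))=b.
\]
Hence $h_Z\leq h$ on $\cals_2$, which means that $Z\subset P$.
\end{proof}

Let $\Z^n_{\ev}=\{u\in\Z^n\mid\sum_iu_i\text{ is even}\}$.

\begin{prop}\label{prop_two_lattices}
Let $P\in\calp_n$ be $n$-dimensional. Then $\ep(P)=\wid(P)$ for each of the lattices $M=\Z^n$ and $M=\Z^n_{\ev}$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $n\geq2$ and $\rho=\wid(P)$. We must show that $\deg_CP\geq m_C\rho$ for every curve $C$. For both lattices we have $\cals_n\subset N$ and $e_1\pm e_2\in M$. In particular, Lemma \ref{lem_rectangle} applies.

If neither $e_1+e_2$ nor $e_1-e_2$ lies in $U_C$, the inequality follows from Lemma \ref{lem_rectangle} and Lemma \ref{lem_curves} (2). Otherwise $e_1-\sigma e_2\in U_C$ for some $\sigma=\pm1$. The quotient by this vector is
\[
\pi(x)=(x_1+\sigma x_2,x_3,\dots,x_n).
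\]
It maps $\Z^n$ onto $\Z^{n-1}$, maps $\Z^n_{\ev}$ onto $\Z^{n-1}_{\ev}$, and maps $P$ to a member of $\calp_{n-1}$. By Lemma \ref{lem_curves} (3), the induction hypothesis and \eqref{eq_width_proj},
\[
\deg_CP\geq m_C\,\ep(\pi(P))=m_C\wid(\pi(P))\geq m_C\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_classical}]
Let $V$ be the span of $P-P$. Every integral functional on $M\cap V$ extends to $M$, so $\wid(P)$ is the least positive value of $\ell_P$ on $N$. Each $z\in N$ is a combination $\sum_ic_iv_i$, with $c_i\in\Z_{\geq0}$, of the elements $v_i\in\calr$ spanning a chamber, and then $\ell_P(z)=\sum_ic_i\ell_P(v_i)$. The least positive value is therefore attained on $\calr$. This is the second equality in \eqref{eq_main}.

The space $V$ is spanned by roots, so a base of the root system $\Phi\cap V$ extends to a base of $\Phi$ \cite[Chapter VI, \S1, Proposition 24]{Bou}. Hence $\Phi\cap V$ has classical components and root lattice $M\cap V$, and we may assume that $P$ is full-dimensional.

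If $\Phi$ is a direct sum of $\Phi_1$ and $\Phi_2$, then the chambers are products. Since $h_P$ is linear on them, $P=P_1\times P_2$ for generalized $\Phi_i$-permutohedra $P_i$. By \eqref{eq_Ito} and \eqref{eq_width_proj}, we have $\ep(P)\geq\min_i\ep(P_i)$ and $\min_i\wid(P_i)\geq\wid(P)$. So we may also assume that $\Phi$ is irreducible.

In type $A_n$, forgetting the last coordinate identifies $Q$ with $\Z^n$ and the roots with $\pm e_i$ and $e_i-e_j$. In type $B_n$ we have $Q=\Z^n$, and in types $C_n$ and $D_n$ we have $Q=\Z^n_{\ev}$. In all cases $P\in\calp_n$, and Proposition \ref{prop_two_lattices} gives $\ep(P)=\wid(P)$. The statement on Gromov widths follows from \eqref{eq_sandwich}.
\end{proof}

\begin{ex}\label{ex_no_segment}
Let $P=\Conv(W\lambda)$, where $\lambda=(2,1,1)$ in type $C_3$ or $\lambda=(2,1,1,0)$ in type $D_4$. Then $\ell_P$ takes the values $4$, $6$, $4$ at $e_1$, $e_1+e_2$, $\frac12(1,\dots,1,\pm1)$, respectively. Hence $\ep(P)=\wid(P)=4$.

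Every nonzero $u\in\Z^n_{\ev}$ satisfies $|u_i|+|u_j|\geq2$ for some $i\neq j$, while $\ell_P(e_i\pm e_j)=6$. So all rational segments in $P$ have lattice length at most $3$, and \cite[Corollary 2.3]{Ito26} cannot give more than $\ep(P)\geq3$. The rectangle of Lemma \ref{lem_rectangle} can be taken to be $\Conv(\pm2e_1,\pm2e_2)$.
\end{ex}

\begin{rem}
Faces of generalized $\Phi$-permutohedra are again of this kind. For a lattice polytope of classical type, Theorem \ref{thm_classical} and \cite[Proposition 3.12]{Ito14} therefore determine the Seshadri constant at every point of $X_P$.
\end{rem}

\section{Exceptional root systems}\label{sec_exceptional}

All our counterexamples are built from one family of simplices. The lower bound in the next lemma is due to Ito. The upper bound uses a standard construction of singular curves on Fano hypersurfaces; compare \cite{IM}.

\begin{lem}\label{lem_simplex}
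Let $k\geq3$. Let $u_2,\dots,u_k$ be a basis of a lattice $M$, put $u_1=-(u_2+\dots+u_k)$, and let $S=\Conv(u_1,\dots,u_k)$. Then $\wid(S)=2$ and $\ep(S)=k/(k-1)$.
\end{lem}

\begin{proof}
As $v$ runs over $N$, the tuple $(\langle u_j,v\rangle)_j$ runs over all integer vectors with sum zero. Hence $\wid(S)=2$. The inequality $\ep(S)\geq k/(k-1)$ is contained in \cite[Example 3.10]{Ito14}.

The functions $z_j=\chi^{u_j}-1$ embed $T_M$ in $\C^k$ as the hypersurface $\sigma_1+\dots+\sigma_k=0$, where $\sigma_j$ is the $j$-th elementary symmetric polynomial in $z_1,\dots,z_k$. The identity goes to the origin. Since $0\in S$, the number $\deg_CS$ is the degree of the closure of $C$ in $\mathbb{P}^k$. Consider
\[
\Gamma=\{\sigma_1=\dots=\sigma_{k-2}=\sigma_{k-1}+\sigma_k=0\}\subset T_M .
\]
This scheme is the inverse image of a line under the finite flat map $(\sigma_1,\dots,\sigma_k)$, so it has pure dimension one. By B\'ezout's theorem, its cycle has degree at most $(k-2)!\,k$. Its multiplicity at the origin is at least the product $(k-1)!$ of the orders of vanishing of the equations; to see this, add a general hyperplane through the origin and apply \cite[Corollary 12.4]{Ful}. Hence some component $C$ through the origin satisfies $\deg_CS/m_C\leq k/(k-1)$.
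\end{proof}

\begin{lem}\label{lem_counter}
Let $Q\subset M\subset\Lambda$ and $k\geq3$. Let $J$ be a linearly independent set of roots, and let $\pi$ be the quotient by its span. Suppose that $u_1,\dots,u_k\in M_\R$ satisfy the following conditions:
\begin{itemize}
\item $u_i-u_j\in\Phi$ for all $i\neq j$;
\item $\pi(u_1)+\dots+\pi(u_k)=0$, and $\pi(u_2),\dots,\pi(u_k)$ is a basis of $\pi(M)$.
\end{itemize}
Then $P=\Conv(u_1,\dots,u_k)+2\sum_{\alpha\in J}[0,\alpha]$ is a full-dimensional generalized $\Phi$-permutohedron with $\wid(P)=2$ and $\ep(P)=k/(k-1)$.
\end{lem}

\begin{proof}
Each summand is a generalized $\Phi$-permutohedron, hence so is $P$. The image $\pi(P)$ is the simplex $S$ of Lemma \ref{lem_simplex}, and $P$ is full-dimensional.

If $v\in N$ is nonzero on some $\alpha\in J$, then $\ell_P(v)\geq2$. The remaining $v$ form the dual of $\pi(M)$ and satisfy $\ell_P(v)=\ell_S(v)$. Thus $\wid(P)=2$.

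Similarly, if $J\not\subset U_C$, then $\deg_CP\geq2m_C$ by Lemma \ref{lem_curves} (2). The remaining curves are exactly those in $T_{\pi(M)}$, and they satisfy $\deg_CP=\deg_CS$. Thus $\ep(P)=k/(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exceptional}]
For later use we prove the first statement for any lattice $M$ with $Q\subset M\subset\Lambda$. Let $\theta$ be the highest root. The extended Dynkin diagram contains the following chain $\gamma_1,\dots,\gamma_k$. In the table, $\theta$ is given by its coefficients with respect to the simple roots.
\[
\begin{array}{c|l|l}
\Phi & \theta & \gamma_1,\dots,\gamma_k\\ \hline
G_2 & 32 & -\theta,\ \alpha_2,\ \alpha_1\\
F_4 & 2342 & -\theta,\ \alpha_1,\ \alpha_2,\ \alpha_3\\
E_6 & 122321 & -\theta,\ \alpha_2,\ \alpha_4\\
E_7 & 2234321 & -\theta,\ \alpha_1,\ \alpha_3,\ \alpha_4\\
E_8 & 23465432 & -\theta,\ \alpha_8,\ \alpha_7,\ \alpha_6,\ \alpha_5,\ \alpha_4
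\end{array}
\]
Let $J$ be the set of simple roots outside the chain. In each case $\gamma_1,\dots,\gamma_{k-1}$ is a base of a subsystem $\Psi$ of type $A_{k-1}$ that is orthogonal to $J$. So the quotient $\pi$ by the span of $J$ can be identified with the orthogonal projection onto the span of $\Psi$.

Put $u_j=\gamma_j+\dots+\gamma_k\in Q$. The differences $u_i-u_j$ with $i\neq j$ are the roots of $\Psi$. For $i\geq2$ the coefficient of $\gamma_i$ in $\theta$ is $i$, and hence $\sum_j\pi(u_j)=\sum_ii\,\pi(\gamma_i)=0$. It follows that $\pi(u_1),\dots,\pi(u_k)$ are the weights of the standard representation of type $A_{k-1}$. In particular, $\pi(u_2),\dots,\pi(u_k)$ is a basis of the weight lattice of $\Psi$. This lattice is contained in $\pi(Q)$ and contains $\pi(\Lambda)$, so it equals $\pi(M)$. Lemma \ref{lem_counter} now gives the required polytope $P$.

For the second statement, let $M=Q$ and choose a curve $C$ with $\deg_CP<2m_C$. For $\delta>0$, the normal fan of $P_\delta=P+\delta\sum_{\alpha\in\Phi}[0,\alpha]$ is the fan of Weyl chambers, and $\wid(P_\delta)\geq2$. If $\delta$ is small, then $\deg_CP_\delta<2m_C$, so $\ep(P_\delta)<\wid(P_\delta)$.
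\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weight}]
For dominant $v\in N_\R$ we have $h_P(v)=\langle\lambda,v\rangle$ and $\ell_P(v)=\langle\lambda-w_0\lambda,v\rangle$. By $W$-invariance, $P$ is a generalized $\Phi$-permutohedron with $\wid(P)=\min_ic_i$. It is full-dimensional because $\Phi$ is irreducible. In view of Theorem \ref{thm_classical} and \eqref{eq_sandwich}, it remains to show, for exceptional $\Phi$, that
\begin{equation}\label{eq_goal}
\deg_CP\geq m_C\wid(P)
\end{equation}
for every curve $C$.

Rescale $\lambda$ so that $\langle\lambda,\theta^\vee\rangle=2$. Then $\wid(P)\leq\ell_P(\theta^\vee)=4$. The root $\theta$ is orthogonal to all simple roots but one. Average $\lambda$ over the group generated by the reflections in these simple roots. The result is a multiple of $\theta$ that pairs to $2$ with $\theta^\vee$, so it is $\theta$. Therefore $P$ contains all long roots.

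By Lemma \ref{lem_curves} (4), we may assume that $U_C$ has codimension at least two. By Lemma \ref{lem_curves} (2), it is enough to find in $P$ a translate of $\sum_jb_j[0,u_j]$ with $u_j\in M\setminus U_C$, $b_j\geq0$ and $\sum_jb_j=4$.

\emph{Type $G_2$.} Here $U_C=0$. For the long roots $\alpha=3\alpha_1+2\alpha_2$ and $\beta=3\alpha_1+\alpha_2$, the rectangle $\Conv(\pm\alpha,\pm\beta)$ is a translate of $[0,\alpha_2]+3[0,2\alpha_1+\alpha_2]$.

\emph{Type $F_4$.} The vectors $e_1,\dots,e_4$ are roots, and at least two of them, say $e_i$ and $e_j$, lie outside $U_C$. The long roots $\pm e_i\pm e_j$ are the vertices of a translate of $2[0,e_i]+2[0,e_j]$.

\emph{Types $E_6,E_7,E_8$.} Take a general $z\in U_C^\perp$, so that a root vanishes on $z$ if and only if it lies in $U_C$. Choose the simple roots so that $z$ is dominant, and put $I=\{i\mid\langle\alpha_i,z\rangle>0\}$. Since $\alpha_i\in U_C$ for $i\notin I$, we have $\#I\geq2$. Consider the following roots, again given by their coefficients.
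\[
\begin{array}{c|llll}
 & \beta_1 & \beta_2 & \beta_3 & \beta_4\\ \hline
E_6 & 111110 & 011111 & 011210 & 111211\\
E_7 & 1111110 & 1123210 & 1112111 & 1122211\\
E_8 & 11111111 & 11232111 & 11233321 & 13354321
\end{array}
\]
In each row the four roots are pairwise orthogonal and add up to $2\theta$. So the sixteen vectors $\frac12\sum_j\pm\beta_j$ lie in $Q$ and have the length of a root, and hence they are roots. Thus $P$ contains a translate of $\sum_j[0,\beta_j]$.

Zero coefficients occur in the table only at $\alpha_1,\alpha_6$ for $E_6$ and at $\alpha_7$ for $E_7$. Hence $\langle\beta_j,z\rangle>0$ for all $j$, and we are done, unless $\Phi=E_6$ and $I=\{1,6\}$.

In this last case $U_C$ is spanned by $\alpha_2,\dots,\alpha_5$. The quotient map $\pi$ reads off the coefficients of $\alpha_1$ and $\alpha_6$. It maps $M$ onto $\Z^2$ and maps $\Phi$ into $\{0,\pm e_1,\pm e_2,\pm(e_1+e_2)\}$. So $\pi(P)\in\calp_2$, and \eqref{eq_goal} follows from Lemma \ref{lem_curves} (3), Proposition \ref{prop_two_lattices} and \eqref{eq_width_proj}.
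\end{proof}

\begin{rem}\label{rem_open}
For $G_2$, the ratio $\ep(P)/\wid(P)=3/4$ in Theorem \ref{thm_exceptional} is the smallest possible, since $\ep\geq\frac34\wid$ for all polygons \cite[Theorem 1.1]{Ito24}. In that type the Gromov width can also be smaller than the lattice width: the polygon of \cite[Example 5.6]{HLS} has its edges parallel to roots of $G_2$. For $F_4,E_6,E_7,E_8$, we do not know whether the ratio $k/(2k-2)$ is the smallest possible, or whether $w_G(X_P,\omega_P)<\wid(P)$ can occur.
\end{rem}

\section{Other lattices}\label{sec_lattices}

One positive case of Theorem \ref{thm_lattices} is not covered by Proposition \ref{prop_two_lattices}. We treat it by an uncrossing argument of the kind familiar from submodular optimization \cite{Fuj}.

Realize $A_n$ in $\{x\in\R^E\mid\sum_ix_i=0\}$, where $E=\{1,\dots,n+1\}$. If $[M:Q]=d$, then $d$ divides $n+1$ and
\begin{equation}\label{eq_N}
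N=\Bigl\{v\in\Z^E/\Z e_E\ \Big|\ \sum_iv_i\equiv0\pmod d\Bigr\}.
\end{equation}

\begin{prop}\label{prop_index_two}
Let $\Phi$ be of type $A_n$ and let $[M:Q]=2$. Then $\ep(P)=\wid(P)$ for every full-dimensional generalized $\Phi$-permutohedron $P$.
\end{prop}

\begin{proof}
Write $h=h_P$, viewed as a function on $\R^E$. The function $f(I)=h(e_I)$ is submodular, with $f(\emptyset)=f(E)=0$. Linearity on chambers gives
\begin{equation}\label{eq_levels}
h(x)=\int_{-\infty}^{\infty}f(\{i\mid x_i>t\})\,dt .
\end{equation}
Consequently $h(x)+h(y)\geq h(x\wedge y)+h(x\vee y)$, where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum.

Let $C$ be a curve. Partition $E$ into blocks by putting $i$ and $j$ in the same block when $e_i-e_j\in U_C$. There are at least two blocks. If there are exactly two, then $U_C$ is a hyperplane and Lemma \ref{lem_curves} (4) applies. Otherwise, two of the blocks have sizes of the same parity. Their union $I$ is a proper subset of $E$ of even size, so $e_I\in N\setminus\{0\}$ by \eqref{eq_N}. It suffices to show that
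\begin{equation}\label{eq_pair}
\deg_CP\geq m_C\,\ell_P(e_I).
\end{equation}
After renumbering, we may assume that the two blocks contain $1$ and $2$, respectively.

Represent each $v_p$ by an integer vector. Let $S_1,\dots,S_r$ be the list, with repetitions, of the sets $\{i\mid(v_p)_i>t\}$ other than $\emptyset$ and $E$, for $p\in\widetilde C$ and $t\in\Z$. Then $\sum_se_{S_s}\in\Z e_E$, and
\[
\deg_CP=\sum_sf(S_s),\qquad \deg_C[0,e_j-e_i]=\#\{s\mid j\in S_s,\ i\notin S_s\}.
\]
Let $x^0,x^1,x^2,x^3$ be the sums of those $e_{S_s}$ for which $S_s\cap\{1,2\}$ is $\emptyset,\{1\},\{2\},\{1,2\}$, respectively. Put $z=x^0+(x^1\wedge x^2)$. Then $(x^1\vee x^2)+x^3\equiv-z$ modulo $e_E$, so
\[
\deg_CP\geq\sum_{a=0}^3h(x^a)\geq h(x^0)+h(x^1\wedge x^2)+h(x^1\vee x^2)+h(x^3)\geq\ell_P(z).
\]
On the other hand,
\[
z_j=\min\{x^0_j+x^2_j,\ x^0_j+x^1_j\}=\min\{\deg_C[0,e_j-e_1],\ \deg_C[0,e_j-e_2]\}.
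\]
This is zero for $j\in I$, and it is at least $m_C$ for $j\notin I$ by Lemma \ref{lem_curves} (2). Thus $\{j\mid z_j>t\}=E\setminus I$ for $0\leq t<m_C$. By \eqref{eq_levels} we obtain $\ell_P(z)\geq m_C\,\ell_P(e_I)$, which proves \eqref{eq_pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lattices}]
The equality holds in the listed cases by Theorem \ref{thm_classical} and Propositions \ref{prop_two_lattices} and \ref{prop_index_two}. These cases include $(B_2,\Lambda)\simeq(C_2,\Z^2)$. By triality, they also include all three lattices of index two over the root lattice of $D_4$. For exceptional $\Phi$, the proof of Theorem \ref{thm_exceptional} gives a counterexample for every $M$. In the two remaining families we apply Lemma \ref{lem_counter}.

Let $\Phi=A_n$ and $d=[M:Q]\geq3$. Take $k=d$ and
\[
J=\{e_i-e_{i+1}\mid d\leq i\leq n\},\qquad u_j=e_j-\tfrac1d(e_1+\dots+e_d)\quad(1\leq j\leq d).
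\]
An element of $N\cap J^\perp$ is constant on $\{d,\dots,n+1\}$, a set whose size is $1$ modulo $d$. By \eqref{eq_N}, it has a unique integer representative $v$ with $v_1+\dots+v_d=0$. For this representative $\langle u_j,v\rangle=v_j$, and $(v_2,\dots,v_d)$ can be any element of $\Z^{d-1}$. Hence $\pi(u_2),\dots,\pi(u_d)$ is a basis of $\pi(M)$. The other conditions of the lemma are clear.

Finally, let $\Phi=B_n$ with $n\geq3$ or $\Phi=D_n$ with $n\geq5$, and suppose that $M\not\subset\Z^n$. The span of $e_4,\dots,e_n$ has a basis $J$ consisting of roots, and
\[
\pi(M)=\Z^3+\Z\cdot\tfrac12(1,1,1).
\]
Take $k=4$, and let $u_1,\dots,u_4$ be the vectors $\frac12(\pm e_1\pm e_2\pm e_3)$ with an even number of minus signs. They add up to zero, their images generate $\pi(M)$, and their differences are roots. Lemma \ref{lem_counter} therefore applies.
\end{proof}

\begin{thebibliography}{ACEP20}

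\bibitem[ACEP20]{ACEP}
F.~Ardila, F.~Castillo, C.~Eur and A.~Postnikov, \emph{Coxeter submodular functions and deformations of Coxeter permutahedra}, Adv. Math. \textbf{365} (2020), 107039.

\bibitem[BB11]{BB}
V.~Batyrev and M.~Blume, \emph{The functor of toric varieties associated with Weyl chambers and Losev--Manin moduli spaces}, Tohoku Math. J. (2) \textbf{63} (2011), 581--604.

\bibitem[BC24]{BC}
N.~C.~Bonala and S.~Cupit-Foutou, \emph{A note on the Gromov width of toric manifolds}, J. Geom. Phys. \textbf{199} (2024), 105149.

\bibitem[Bou02]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[CH20]{CH}
S.~Choi and T.~Hwang, \emph{Gromov width of symplectic toric manifolds associated with graphs}, arXiv:2011.09729.

\bibitem[Fuj05]{Fuj}
S.~Fujishige, \emph{Submodular functions and optimization}, second ed., Elsevier, 2005.

\bibitem[Ful98]{Ful}
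W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[HKW20]{HKW}
C.~Haase, A.~K\"uronya and L.~Walter, \emph{Toric Newton--Okounkov functions with an application to the rationality of certain Seshadri constants on surfaces}, arXiv:2008.04018.

\bibitem[HLS21]{HLS}
T.~Hwang, E.~Lee and D.~Y.~Suh, \emph{The Gromov width of generalized Bott manifolds}, Int. Math. Res. Not. IMRN (2021), 7096--7131.

\bibitem[Ito14]{Ito14}
A.~Ito, \emph{Seshadri constants via toric degenerations}, J. Reine Angew. Math. \textbf{695} (2014), 151--174.

\bibitem[Ito24]{Ito24}
A.~Ito, \emph{A note on Seshadri constants, Gromov widths of toric surfaces and lattice widths of polygons}, arXiv:2404.06026.

\bibitem[Ito26]{Ito26}
A.~Ito, \emph{Seshadri constants and Gromov widths of toric varieties associated with generalized permutohedra}, arXiv:2606.06816.

\bibitem[IM14]{IM}
A.~Ito and M.~Miura, \emph{Seshadri constants and degrees of defining polynomials}, Math. Ann. \textbf{358} (2014), 465--476.

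\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MP94]{MP}
D.~McDuff and L.~Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. \textbf{115} (1994), 405--434.

\bibitem[Tut66]{Tut}
W.~T.~Tutte, \emph{Connectivity in matroids}, Canad. J. Math. \textbf{18} (1966), 1301--1324.

\end{thebibliography}

\end{document}
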